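\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Convergence rates and fluctuations in the Stokes--Brinkman limit:\\ a short proof by duality}
\author{Claude}
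\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Stokes equations in $\R^3$ outside $m$ spheres of radius of order $m^{-1}$ with independent and identically distributed positions and velocities. H\"ofer and Jansen proved that the solution converges in $L^2_\loc$ to the solution of the Brinkman equations at every rate $m^{-\beta}$, $\beta<1/2$, and that its fluctuations are Gaussian with an explicit covariance. We give a short, self-contained proof of their theorem.

The proof uses only the leading order approximation by one monopole per particle. Its error is of order $m^{-1/2}$ in $\dot H^1$, which gives the rate. Applying the same estimate to the adjoint problem identifies the fluctuations up to an error of order $m^{-1}$. The probabilistic input consists of the variance of an i.i.d.\ sum and the variance of a degenerate $U$-statistic. No smoothness of the particle density or flux is needed.
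\end{abstract}

\section{Introduction}

A sphere of radius $R$ that moves with velocity $V$ in a Stokes flow of unit viscosity and ambient velocity $u$ exerts the force $6\pi R(V-u)$ on the fluid. A cloud of $m$ spheres thus has an effect of order one when $mR$ is of order one. In this regime the fluid is described by the Brinkman equations, which are the fluid part of the Vlasov--Stokes model for sprays. Throughout the paper we take
\begin{equation}\label{eq:R}
 R=\frac1{6\pi m}.
\end{equation}

For i.i.d.\ particles, H\"ofer and Jansen \cite{HJ24} found the optimal rate of convergence to the Brinkman equations and the law of the fluctuations. Their proof constructs a second order approximation of the microscopic solution and controls it through a long analysis of expectations involving up to five particles. We show that the first order approximation suffices, provided that it is used twice: once for the solution and once for the test function.

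\subsection{Statement of the main result}

Let $Z_i=(X_i,V_i)$, $i\ge1$, be i.i.d.\ with law $f\in\mathcal P(\R^3\times\R^3)$. We write $B(x,r)$ for open balls and set $B_i=B(X_i,R)$. Given $h\in\dot H^{-1}(\R^3)$, the microscopic problem is
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
 -\Delta u_m+\nabla p_m=h,\quad \dv u_m&=0 &&\text{in }\R^3\setminus\textstyle\bigcup_{i=1}^m\overline{B_i},\\
 u_m&=V_i &&\text{in }B_i,\ i=1,\dots,m.
\end{aligned}\right.
\end{equation}
We make two assumptions on $f$:
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} $\int|v|^2f(\de x,\de v)<\infty$;
 \item\label{H2} the law of $X_1$ has a compactly supported density $\rho\in L^\infty(\R^3)$.
\end{enumerate}
The flux $j=\int v f(\cdot,\de v)$ is then a compactly supported function in $L^2(\R^3)$, because $|\E[V_1\cdot w(X_1)]|^2\le\|\rho\|_\infty\E|V_1|^2\,\|w\|_{L^2}^2$. By the Lax--Milgram theorem, the Brinkman equations
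\begin{equation}\label{eq:Brinkman}
 -\Delta u+(\rho u-j)+\nabla p=h,\quad\dv u=0\quad\text{in }\R^3
\end{equation}
have a unique weak solution $u\in\dot H^1(\R^3)$. We denote by $Ag$ the solution of \eqref{eq:Brinkman} with $j=0$ and $h=g$.

If the closed balls $\overline{B_i}$ are disjoint, we let $u_m\in\dot H^1(\R^3)$ be the unique weak solution of \eqref{eq:micro}. Otherwise we set $u_m=u$, as in \cite{HJ24}. This convention plays no role, since we only work on the event
\[
 \Ocal_m=\{|X_i-X_k|>4R\text{ for all }1\le i<k\le m\},
\]
and a union bound gives
\begin{equation}\label{eq:bad}
 \P(\Ocal_m^c)\le m^2\|\rho\|_\infty|B(0,4R)|\le Cm^{-1}.
\end{equation}

\begin{thm}\label{th:main}
Assume \ref{H1} and \ref{H2}, and let $h\in\dot H^{-1}(\R^3)$.
\begin{enumerate}[label=(\roman*)]
\item For all $\beta<1/2$ and all compact $K\subset\R^3$,
\[
 m^\beta\|u_m-u\|_{L^2(K)}\longrightarrow0\quad\text{in probability}.
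\]
\item For compactly supported $g\in L^2(\R^3)$,
\[
 m^{1/2}(g,u_m-u)\longrightarrow\xi[g]\quad\text{in distribution},
\]
jointly for any finite number of such $g$. Here $\xi$ is the centred Gaussian field with covariance
\begin{equation}\label{eq:cov}
\begin{aligned}
 \E\bigl[\xi[g_1]\xi[g_2]\bigr]={}&\int\bigl((u(x)-v)\cdot Ag_1(x)\bigr)\bigl((u(x)-v)\cdot Ag_2(x)\bigr)\,f(\de x,\de v)\\
 &-(\rho u-j,Ag_1)\,(\rho u-j,Ag_2),
\end{aligned}
\end{equation}
and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^3)$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item This is the main theorem of \cite{HJ24}. There it is assumed in addition that $\rho\in W^{1,\infty}(\R^3)$ and $j\in H^1(\R^3)$.
\item Both parts follow from quantitative estimates, Propositions \ref{pro:energy} and \ref{pro:linear}. The convergence in (ii) also holds in distribution in $L^2(K)$; see Corollary \ref{cor:law}.
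\item The proof applies to the Poisson equation with $R=1/(4\pi m)$. One drops the divergence constraint and replaces the kernel \eqref{eq:Oseen} by $1/(4\pi|x|)$. Lemma \ref{lem:sphere}(i) then becomes Newton's shell theorem.
\item On the way to their theorem, H\"ofer and Jansen obtain an approximation of $u_m$ that is accurate in $\dot H^1$ to every order $m^{-\beta}$, $\beta<1$, and a version of Proposition \ref{pro:linear} in the norm of $L^2(K)$. Our argument bypasses these two results and does not reprove them.
\end{enumerate}
\end{rem}

\subsection{Discussion of related results}

\subsubsection*{The derivation of the Brinkman equations}

The scalar problem goes back to \cite{MK74,PV80,CM82}. The Brinkman equations were derived for periodic obstacles in \cite{All90}, for moving particles in \cite{DGR08}, and for general random configurations in \cite{GH19,CH20}. Convergence rates for random configurations were obtained in \cite{CH20} and, for the Poisson equation, in \cite{Giu20}. See \cite{EH26} for recent quantitative results on well separated deterministic particles.

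\subsubsection*{Explicit approximations for $u_m$}

The approximation in Section \ref{sec:monopoles} is not new. Up to replacing an average of $u$ by a point value, it is the preliminary approximation of \cite[Section 2.2]{HJ24}. G\'erard-Varet \cite{GV19} used a sum of monopoles of this kind to correct test functions, in a short proof of the qualitative limit. Both papers bound the error by its values in the particles, as we do in Lemma \ref{lem:ext}. These two papers are the closest to ours.

\subsubsection*{Fluctuations and the idea of the proof}

Central limit theorems for equations with an additional large massive term were obtained by the method of reflections in \cite{FOT85} (Poisson) and \cite{Rub86} (Stokes). The massive term was removed in \cite{HJ24}, which contains the only earlier proof of Theorem \ref{th:main} that we know of. Biskup and Fukushima \cite{BF26} recently studied the related question of eigenvalue fluctuations for the Dirichlet Laplacian with random holes.

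As observed in \cite{HJ24}, the monopole approximation does not have the right fluctuations. The remedy there is to let the strength of each monopole depend on all the other particles. We keep the approximation as it is and compute the effect of its error on a given test function by means of the adjoint problem. The only term that is not explicit is then a product of two errors of order $m^{-1/2}$. This is the duality argument of Aubin and Nitsche \cite{Aub67,Nit68}, in the form known as adjoint error correction \cite{PG00}. Primal and adjoint expansions are also combined in the theory of fluctuations for oscillating coefficients \cite{DGO20}. The explicit terms form a $U$-statistic, which we treat by Hoeffding's decomposition \cite{Hoe48}. Our contribution is the observation that these classical devices, applied to the monopole approximation, give the whole theorem.

\subsection{Organization of the paper}

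Section \ref{sec:approx} introduces the approximation and the adjoint problem. In Section \ref{sec:main} we state two estimates and deduce Theorem \ref{th:main} from them. Section \ref{sec:props} reduces these estimates to a probabilistic lemma, which is proved in Section \ref{sec:prob}. The appendix contains proofs of two classical facts about a single sphere.

\section{The approximation for the microscopic solution}\label{sec:approx}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with a constant that may depend on $f$, $h$, $g$ and $K$, but not on $m$. Let $H$ be the Hilbert space of divergence free fields in $\dot H^1(\R^3)=\{w\in L^6:\nabla w\in L^2\}$, with scalar product $(v,w)_H=\int\nabla v:\nabla w$. It embeds continuously into $L^2(K)$ for compact $K$.

The Stokes solution operator $G\colon\dot H^{-1}(\R^3)\to H$ is defined by $(Gk,w)_H=\langle k,w\rangle$ for all $w\in H$. For compactly supported $k$ we have $Gk=\Phi*k$ with the Oseen tensor
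\begin{equation}\label{eq:Oseen}
 \Phi(x)=\frac1{8\pi}\Bigl(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\Bigr).
\end{equation}
Since $|\Phi(x)|\lesssim|x|^{-1}$, for every compact $K$,
\begin{equation}\label{eq:PhiL2}
 \sup_{y\in\R^3}\|\Phi(\cdot-y)\|_{L^2(K)}<\infty.
\end{equation}
With $F=\rho u-j$ and $N=\{w\in H:w=0\text{ in }B_1\cup\dots\cup B_m\}$, the weak formulations of \eqref{eq:Brinkman} and, on $\Ocal_m$, of \eqref{eq:micro} read
\begin{equation}\label{eq:weak}
 u=Gh-GF,\qquad\qquad u_m-Gh\perp N\ \text{ in }H,\quad u_m=V_i\ \text{ in }B_i.
\end{equation}

Let $\delta^m_x$ be the uniform probability measure on $\partial B(x,R)$, and let $Sw(x)=\int w\,\de\delta^m_x$ be the spherical mean. We fix Borel representatives of all functions. As $X_i$ has a density, the choice is irrelevant.

Let $K_0$ be the closed $1$-neighbourhood of $\supp\rho$, and let $|y|\le R$. If $w$ is a random field independent of $X_i$, then \ref{H2} gives
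\begin{equation}\label{eq:sample}
 \E|w(X_i+y)|^2\lesssim\E\|w\|_{L^2(K_0)}^2,\qquad \E|Sw(X_i)|^2\lesssim\E\|w\|_{L^2(K_0)}^2.
\end{equation}
If $w\in H$ is deterministic, then \ref{H2} and $\|w(\cdot+y)-w\|_{L^2}\le|y|\,\|w\|_H$ give
\begin{equation}\label{eq:shift}
 \E|w(X_i+y)-w(X_i)|^2\lesssim R^2\|w\|_H^2,\qquad\E|Sw(X_i)-w(X_i)|^2\lesssim R^2\|w\|_H^2.
\end{equation}
In both lines, the second bound follows from the first by averaging over $|y|=R$.

\subsection{Approximation by monopoles}\label{sec:monopoles}

The following lemma is essentially Stokes' law. A proof is given in the appendix.

\begin{lem}\label{lem:sphere}
Let $x,a\in\R^3$ and $U=G(a\delta^m_x)$. Then
\begin{enumerate}[label=(\roman*)]
\item $U=ma$ in $B(x,R)$;
\item $\|U\|_H^2=m|a|^2$, and $\|U\|_{L^2(K)}\lesssim|a|$ for compact $K$, uniformly in $x$.
\end{enumerate}
\end{lem}

We expect particle $i$ to exert the force $-W_i/m$ on the fluid, where $W_i=u(X_i)-V_i$. By \ref{H1}, \eqref{eq:sample} and the definition of $F$,
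\begin{equation}\label{eq:W}
 \E|W_i|^2<\infty,\qquad\E[W_i\cdot w(X_i)]=(F,w)=(GF,w)_H\quad\text{for all }w\in H.
\end{equation}
The monopoles $U_i=G(W_i\delta^m_{X_i})$ are i.i.d.\ square integrable random elements of $H$, and
\begin{equation}\label{eq:U}
 (U_i,w)_H=W_i\cdot Sw(X_i)\quad\text{for all }w\in H.
\end{equation}
We set
\[
 M=\frac1m\sum_{i=1}^mU_i,\qquad\bar U=\E U_1,\qquad\psi=GF-M,\qquad\psi_i=GF-\frac1m\sum_{k\ne i}U_k.
\]
Note that $\psi_i$ is independent of $Z_i$. The approximation of $u_m$ is $Gh-M=u+\psi$, and its error is
\begin{equation}\label{eq:def.e}
 e=u_m-Gh+M=u_m-u-\psi.
\end{equation}
On $\Ocal_m$, this error satisfies
\begin{equation}\label{eq:e}
 e\perp N,\qquad\qquad e=u(X_i)-u-\psi_i\quad\text{in }B_i.
\end{equation}
Indeed, $u_m-Gh\perp N$ by \eqref{eq:weak}, and $U_i\perp N$ by \eqref{eq:U}. In $B_i$ we have $u_m=V_i$ and, by Lemma \ref{lem:sphere}(i), $\psi=\psi_i-W_i$.

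\subsection{The adjoint problem}\label{sec:adjoint}

Let $g\in L^2(\R^3)$ have compact support, and put $\varphi=Ag$. The adjoint problem is \eqref{eq:micro} with the same centres $X_i$, with source $g$, and with all velocities equal to zero. It is a special case of our setting, with $f$ replaced by $\rho\otimes\delta_0$, and its Brinkman solution is $\varphi$. We mark the associated objects $u_m',F',W_i',U_i',M',\bar U',\psi',e'$ by a prime. In particular,
\[
 F'=\rho\varphi,\qquad W_i'=\varphi(X_i),\qquad u_m'\in N\ \text{ on }\Ocal_m.
\]
Every estimate for the unprimed objects also holds for the primed ones. By \eqref{eq:weak} and \eqref{eq:def.e}, we can write $Gg$ in two ways:
\begin{equation}\label{eq:Gg}
 Gg=\varphi+GF'=u_m'+M'-e'.
\end{equation}
We will test $\psi$ against the first expression and $e$ against the second.

Finally, $\varphi=\Phi*(g-\rho\varphi)$, and $g-\rho\varphi\in L^2(\R^3)$ has compact support. Hence \eqref{eq:PhiL2} and the Cauchy--Schwarz inequality yield
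\begin{equation}\label{eq:phi.bounded}
 \varphi\in L^\infty(\R^3).
\end{equation}

\section{Proof of the main result}\label{sec:main}

The first estimate concerns the accuracy of the approximation.

\begin{prop}\label{pro:energy}
For every compact $K\subset\R^3$,
\[
 \E\bigl[\1_{\Ocal_m}\|e\|_H^2\bigr]\lesssim m^{-1},\qquad\E\bigl[\1_{\Ocal_m}\|u_m-u\|_{L^2(K)}^2\bigr]\lesssim m^{-1}.
\]
\end{prop}

The second compares $(g,u_m-u)$ with an average of i.i.d.\ random variables.

\begin{prop}\label{pro:linear}
For compactly supported $g\in L^2(\R^3)$, let $Y_i[g]=(F,Ag)-W_i\cdot(Ag)(X_i)$. Then
\[
 \E\biggl[\1_{\Ocal_m}\Bigl|(g,u_m-u)-\frac1m\sum_{i=1}^mY_i[g]\Bigr|\biggr]\lesssim m^{-1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) follows from Proposition \ref{pro:energy}, \eqref{eq:bad} and Markov's inequality. In the same way, Proposition \ref{pro:linear} gives
\[
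 m^{1/2}(g,u_m-u)-m^{-1/2}\sum_{i=1}^mY_i[g]\longrightarrow0\quad\text{in probability}.
\]
The variables $Y_i[g]$ are i.i.d.\ and do not depend on $m$. By \eqref{eq:W} and \eqref{eq:phi.bounded} they are centred and square integrable, and $\E[Y_1[g_1]Y_1[g_2]]$ equals the right-hand side of \eqref{eq:cov}. Part (ii) now follows from the classical central limit theorem for i.i.d.\ random vectors.
\end{proof}

\section{Proof of Propositions \ref{pro:energy} and \ref{pro:linear}}\label{sec:props}

We use two lemmas. The first is proved in Section \ref{sec:prob}. The second is classical and is proved in the appendix.

\begin{lem}\label{lem:prob}
Let $K$ be compact and let $g$ be as in Section \ref{sec:adjoint}. Then
\begin{enumerate}[label=(\roman*)]
\item $\|GF-\bar U\|_H\lesssim m^{-1}$;
\item $\E\|\chi\|_H^2\lesssim1$ and $\E\|\chi\|_{L^2(K)}^2\lesssim m^{-1}$ for each $\chi\in\{\psi,\psi_1,\dots,\psi_m\}$;
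\item $Q=m^{-2}\sum_{i\ne k}(U_i'-\bar U',U_k-\bar U)_H$ satisfies $\E Q^2\lesssim m^{-2}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:ext}
There is a universal constant $C$ such that, on $\Ocal_m$, every $w\in H$ with $w\perp N$ satisfies
\[
 \|w\|_H^2\le C\sum_{i=1}^m\int_{B_i}\bigl(|\nabla w|^2+R^{-2}|w|^2\bigr).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:energy}]
We apply Lemma \ref{lem:ext} to $e$, insert \eqref{eq:e}, and then drop the indicator function. As the particles are exchangeable, we obtain
\begin{align*}
 \E\bigl[\1_{\Ocal_m}\|e\|_H^2\bigr]\lesssim m\int_{B(0,R)}\E\Bigl[&|\nabla u(X_1+y)|^2+R^{-2}|u(X_1+y)-u(X_1)|^2\\
 &+|\nabla\psi_1(X_1+y)|^2+R^{-2}|\psi_1(X_1+y)|^2\Bigr]\,\de y.
\end{align*}
Since $\psi_1$ is independent of $X_1$, we may use \eqref{eq:sample} and \eqref{eq:shift}. Together with Lemma \ref{lem:prob}(ii), this gives
\[
 \E\bigl[\1_{\Ocal_m}\|e\|_H^2\bigr]\lesssim mR^3\Bigl(\|u\|_H^2+\E\|\psi_1\|_H^2+R^{-2}\,\E\|\psi_1\|_{L^2(K_0)}^2\Bigr)\lesssim m^{-2}(1+m).
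\]
This is the first bound. The second follows from it and Lemma \ref{lem:prob}(ii), because $u_m-u=\psi+e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:linear}]
\emph{Step 1: An exact identity.} We work on $\Ocal_m$, where $(u_m',e)_H=0$ because $u_m'\in N$ and $e\perp N$. Hence, by \eqref{eq:Gg},
\[
 (g,u_m-u)=(Gg,\psi)_H+(Gg,e)_H=(\varphi,\psi)_H+(GF',\psi)_H+(M',e)_H-(e',e)_H.
\]
We evaluate the first and third terms on the right by \eqref{eq:U}. For the third term, this only requires the values of $e$ on the spheres $\partial B_i$, which we know from \eqref{eq:e}. We find
\begin{align*}
 (\varphi,\psi)_H&=(F,\varphi)-\frac1m\sum_iW_i\cdot S\varphi(X_i),\\
 (M',e)_H&=\frac1m\sum_iW_i'\cdot(u-Su)(X_i)-\frac1m\sum_i(U_i',\psi_i)_H.
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
 (g,u_m-u)-\frac1m\sum_iY_i[g]=-(e',e)_H+I_1+I_2,
\end{equation}
where
\begin{align*}
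 I_1&=\frac1m\sum_i\Bigl(W_i\cdot(\varphi-S\varphi)(X_i)+W_i'\cdot(u-Su)(X_i)\Bigr),\\
 I_2&=(GF',\psi)_H-\frac1m\sum_i(U_i',\psi_i)_H.
\end{align*}
The terms $I_1$ and $I_2$ are defined for all configurations, so we can estimate them without the indicator of $\Ocal_m$.

\emph{Step 2: The first two terms.} By the Cauchy--Schwarz inequality and Proposition \ref{pro:energy}, applied to both $e$ and $e'$, we have $\E[\1_{\Ocal_m}|(e',e)_H|]\lesssim m^{-1}$. By the Cauchy--Schwarz inequality, \eqref{eq:W} and \eqref{eq:shift}, we have $\E|I_1|\lesssim m^{-1}$.

\emph{Step 3: The term $I_2$.} Let $\theta=1-1/m$. Expanding the definitions gives
\begin{align*}
 I_2&=\frac1{m^2}\sum_{i\ne k}(U_i',U_k)_H-(M',GF)_H-(GF',M)_H+(GF',GF)_H,\\
 Q&=\frac1{m^2}\sum_{i\ne k}(U_i',U_k)_H-\theta(M',\bar U)_H-\theta(\bar U',M)_H+\theta(\bar U',\bar U)_H.
\end{align*}
By Lemma \ref{lem:prob}(i), both $\bar U$ and $\theta\bar U$ differ from $GF$ by $O(m^{-1})$ in $H$. By Lemma \ref{lem:prob}(ii), $\E\|M\|_H=\E\|GF-\psi\|_H\lesssim1$. The same holds for the primed objects. Comparing the two lines term by term, we obtain $\E|I_2-Q|\lesssim m^{-1}$. Lemma \ref{lem:prob}(iii) then gives $\E|I_2|\lesssim m^{-1}$, and the assertion follows from \eqref{eq:identity}.
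\end{proof}

\section{Proof of the probabilistic statements}\label{sec:prob}

\subsection{Proof of Lemma \ref{lem:prob}}

(i) For $w\in H$, we have by \eqref{eq:W}, \eqref{eq:U} and \eqref{eq:shift}
\[
 (GF-\bar U,w)_H=\E\bigl[W_1\cdot(w-Sw)(X_1)\bigr]\lesssim m^{-1}\|w\|_H.
\]

(ii) Let $\|\cdot\|$ be the norm of $H$ or of $L^2(K)$. By (i), the means $\E\psi=GF-\bar U$ and $\E\psi_i=GF-\bar U+\bar U/m$ are $O(m^{-1})$ in $H$, and hence in $L^2(K)$. Variances of independent random elements of a Hilbert space add, so
\[
 \E\|\chi\|^2\le\|\E\chi\|^2+m^{-1}\E\|U_1\|^2\lesssim m^{-2}+m^{-1}\E\|U_1\|^2.
\]
It remains to note that $\E\|U_1\|_H^2\lesssim m$ and $\E\|U_1\|_{L^2(K)}^2\lesssim1$ by Lemma \ref{lem:sphere}(ii) and \eqref{eq:W}.

(iii) Let $\E_i$ denote integration in $Z_i$ only. For $i\ne k$, put
\[
 q_{ik}=(U_i'-\bar U',U_k-\bar U)_H=(1-\E_i)(1-\E_k)\,(U_i',U_k)_H.
\]
Since $\E_iq_{ik}=\E_kq_{ik}=0$, we have $\E[q_{ik}q_{ln}]=0$ unless $\{i,k\}=\{l,n\}$. Moreover, the operators $1-\E_i$ are orthogonal projections in $L^2(\P)$. Hence
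\[
 \E Q^2\le2m^{-2}\,\E q_{12}^2\le2m^{-2}\,\E(U_1',U_2)_H^2=2m^{-2}\,\E|\varphi(X_1)\cdot SU_2(X_1)|^2.
\]
The function $\varphi$ is bounded and $U_2$ is independent of $X_1$. By \eqref{eq:sample}, the last expectation is therefore $\lesssim\E\|U_2\|_{L^2(K_0)}^2\lesssim1$. \qed

\subsection{Convergence in distribution in $L^2_\loc$}

The following supplement is not needed for Theorem \ref{th:main}.

\begin{cor}\label{cor:law}
For every closed ball $K$, the field $m^{1/2}(u_m-u)$ converges in distribution in $L^2(K)$ to a centred Gaussian random element with covariance \eqref{eq:cov}.
\end{cor}

\begin{proof}
Fix $0<s<1/2$. As $|\nabla\Phi(x)|\lesssim|x|^{-2}$, the translates of $\Phi$ are bounded in $W^{1,p}(K)$ for every $p<3/2$, and hence in $H^s(K)$ by Sobolev embedding. Thus \eqref{eq:PhiL2} holds with $H^s(K)$ in place of $L^2(K)$. So do Lemma \ref{lem:sphere}(ii) and Lemma \ref{lem:prob}(ii), with unchanged proofs, since $H^s(K)$ is a Hilbert space into which $H$ embeds. With the bound on $e$ from Proposition \ref{pro:energy}, we get
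\[
 \E\bigl[\1_{\Ocal_m}\|m^{1/2}(u_m-u)\|_{H^s(K)}^2\bigr]\lesssim1.
\]
By \eqref{eq:bad} and the compact embedding $H^s(K)\subset L^2(K)$, the laws of $m^{1/2}(u_m-u)$ are tight in $L^2(K)$. Theorem \ref{th:main}(ii) identifies the characteristic functional of every limit point.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
(i) We may assume that $x=0$. We have $\Phi(z)=\frac1{8\pi}(\Id\,\Delta-\nabla^2)|z|$, and integration in polar coordinates gives $\int|z-y|\,\delta_0^m(\de y)=R+|z|^2/(3R)$ for $|z|<R$. Hence, in $B(0,R)$,
\[
 \Phi*\delta_0^m=\frac1{8\pi}(\Id\,\Delta-\nabla^2)\frac{|z|^2}{3R}=\frac{\Id}{6\pi R}=m\,\Id.
\]
(ii) By (i), $\|U\|_H^2=a\cdot SU(x)=m|a|^2$. Since $U$ is an average of translates of $\Phi a$, the bound in $L^2(K)$ follows from \eqref{eq:PhiL2} and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
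We use Bogovski\u\i's theorem \cite[Theorem III.3.1]{Gal11}: if $D$ is a bounded Lipschitz domain and $q\in L^2(D)$ has mean zero, then there is $b\in H_0^1(D)$ with $\dv b=q$ and $\|\nabla b\|_{L^2(D)}\le C_D\|q\|_{L^2(D)}$.

Let $v\in H^1(B(0,1))$ be divergence free, and let $\hat v\in H_0^1(B(0,2))$ be a Sobolev extension of $v$ with $\|\hat v\|_{H^1}\le C\|v\|_{H^1(B(0,1))}$. Then $\dv\hat v$ vanishes in $B(0,1)$ and has mean zero on the annulus $D=B(0,2)\setminus\overline{B(0,1)}$. Subtracting the field $b$ associated with $q=\dv\hat v$, we obtain a divergence free extension of $v$ in $H_0^1(B(0,2))$ with a bound of the same form.

By translation and scaling, there are therefore divergence free fields $w_i\in H_0^1(B(X_i,2R))$ with $w_i=w$ in $B_i$ and
\[
 \|w_i\|_H^2\le C\int_{B_i}\bigl(|\nabla w|^2+R^{-2}|w|^2\bigr).
\]
On $\Ocal_m$ their supports are disjoint, so $w-\sum_iw_i\in N$. Since $w\perp N$, we conclude that $\|w\|_H^2\le\|\sum_iw_i\|_H^2=\sum_i\|w_i\|_H^2$.
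\end{proof}

\end{document}
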